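# Heat kernel bounds for non-symmetric stable-like operators without regularity of the coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhang proved two-sided heat kernel bounds for time-dependent non-symmetric stable-like operators whose coefficient is Hölder continuous in $x$. They later allowed a modulus of continuity whose square root is Dini. We prove a two-sided bound that needs no regularity, holds for all times, and has constants depending only on the dimension, the order and the ellipticity. It compares the heat kernel with the stable kernel times one solution of the adjoint equation. We then determine for which moduli of continuity this extra factor can be dropped (exactly the Dini moduli) and for which it must be absolutely continuous (exactly the square-Dini moduli).

## 1. Introduction

### Setting

Fix $d\ge1$, $\alpha\in(0,2)$ and $\Lambda>1$. Put $n=d+\alpha$, $\nu(dz)=|z|^{-n}dz$, and
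$$\delta_zf(x)=f(x+z)-f(x)-z^{(\alpha)}\cdot\nabla f(x),\qquad z^{(\alpha)}=(1_{\alpha>1}+1_{\alpha=1}1_{|z|\le1})z .$$
Let $\mathcal K$ be the set of Borel functions $k:\mathbb R^d\to[\Lambda^{-1},\Lambda]$ which, if $\alpha=1$, satisfy $\int_{r<|z|<R}z\,k\,d\nu=0$ for all $0<r<R<\infty$. Set
$$L^kf=\int\delta_zf\,k(z)\,\nu(dz),\qquad \mathcal M^+f=\sup_{k\in\mathcal K}L^kf,\qquad \mathcal M^-f=\inf_{k\in\mathcal K}L^kf .$$
A *coefficient* is a Borel function $\kappa(t,x,z)$ with $\kappa(t,x,\cdot)\in\mathcal K$ for all $t\ge0$ and $x$. Its operator is $L_tf(x)=L^{\kappa(t,x,\cdot)}f(x)$. A *forward solution* is a weakly continuous family $(m_r)_{r\ge t}$ of finite positive measures with
$$m_s(f)=m_t(f)+\int_t^sm_r(L_rf)\,dr,\qquad f\in C_b^\infty .$$

A *transition function* is a family of probability kernels $P_{t,s}(x,dy)$, $0\le t\le s$, such that $P_{s,s}=I$, $P_{t,r}P_{r,s}=P_{t,s}$, and $P_{t,s}f(x)$ is continuous in $(t,s,x)$ for $f\in C_b$. It is a *heat kernel of $\kappa$* if $r\mapsto P_{t,r}(x,\cdot)$ is a forward solution for every $(t,x)$. It is *admissible* if
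$$\int_t^sP_{t,r}\mathcal M^-f\,dr\le P_{t,s}f-f\le\int_t^sP_{t,r}\mathcal M^+f\,dr,\qquad f\in C_b^\infty .$$
Every heat kernel of every coefficient is admissible.

Let $\varrho_\tau(x)=\tau(\tau^{2/\alpha}+|x|^2)^{-n/2}$. The classical two-sided bound is
$$C_T^{-1}\varrho_{s-t}(x-y)\,dy\le P_{t,s}(x,dy)\le C_T\,\varrho_{s-t}(x-y)\,dy,\qquad 0<s-t\le T.\tag{HK}$$

A *modulus* is a continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We say that $\kappa$ *has modulus* $\omega$ if $|\kappa(t,x,z)-\kappa(t,x',z)|\le\omega(|x-x'|)$ for all arguments.

### Previous results

Chen and Zhang [3], extending [2], proved existence, uniqueness, (HK) and derivative estimates when
$$|\kappa(t,x,z)-\kappa(t,x',z)|\le C|x-x'|^\beta(1+|z|^{\beta'}).\tag{1.1}$$
Other jump measures with Hölder coefficients are treated in [11].

The weakest continuity assumption under which I know (HK) to have been proved is that of Chen and Zhang [4]. There the modulus is $\ell^2$, where $\ell$ is a slowly or regularly varying Dini function. For $\omega(r)=(\log\frac1r)^{-a}$ this requires $a>2$, and the estimate of order $\alpha$ in [4] then loses a logarithm.

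Related thresholds are known for other questions. Dini-type Schauder estimates are in [7]. The $L_p$ theory holds under a Dini condition (Ryu [15]) and, sharply, under a square-Dini condition (Dong, Jung and Kim [8]). Jiang and Xu [12] showed that integral ABP estimates fail under ellipticity alone.

For symmetric Dirichlet forms, (HK) needs no regularity (Chen and Kumagai [1]; see also [14]). For second-order nondivergence operators, Escauriaza [9] proved Gaussian bounds weighted by an adjoint solution. That weight can be dropped under Dini mean oscillation [6, 13], and transition probabilities can be singular for continuous coefficients [10].

### New results

A constant is *universal* if it depends only on $d,\alpha,\Lambda$.

**Theorem 1 (no regularity).** There are universal $C,\gamma>0$ with the following properties. Let $P$ be any admissible transition function, and put
$$\mu_{t,s}(dy)=\int_{\mathbb R^d}P_{t,s}(x,dy)\,dx .$$
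Then $\mu_{t,s}$ is locally finite, and for all $t<s$ and all $x$,
$$C^{-1}\varrho_{s-t}(x-y)\,\mu_{t,s}(dy)\le P_{t,s}(x,dy)\le C\,\varrho_{s-t}(x-y)\,\mu_{t,s}(dy).\tag{1.2}$$
For bounded Borel $f$,
$$|P_{t,s}f(x)-P_{t,s}f(x')|\le C\big((s-t)^{-1/\alpha}|x-x'|\big)^\gamma\|f\|_\infty.\tag{1.3}$$
Moreover, every coefficient that is continuous in $x$ has a heat kernel.

Thus **(HK) holds if and only if $\mu_{t,s}$ is comparable to Lebesgue measure, uniformly for $s-t\le T$.** If $m_r$ are nonzero locally finite measures with $m_tP_{t,s}=m_s$, integrating (1.2) against $m_t$ gives a nonlocal form of Escauriaza's theorem:
$$P_{t,s}(x,dy)\asymp\frac{\varrho_{s-t}(x-y)}{(\varrho_{s-t}*m_t)(y)}\,m_s(dy).$$

Write $\langle h\rangle_{y,r}$ for the average of $h$ over $B_r(y)$, and $\operatorname{osc}_rh=\sup_y\langle|h-\langle h\rangle_{y,r}|\rangle_{y,r}$. Define
$$\omega_{\rm loc}(r)=\sup_{t,\ |z|\le1}\operatorname{osc}_r\kappa(t,\cdot,z),\qquad \omega_{\rm all}(r)=\sup_{t,z}\operatorname{osc}_r\kappa(t,\cdot,z).$$

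**Theorem 2 (Dini mean oscillation).** Let $\kappa$ be continuous in $x$.

(a) If $\int_0^1\omega_{\rm loc}(r)\,dr/r<\infty$, then forward solutions are determined by their initial values, and $\kappa$ has exactly one heat kernel. It has a jointly continuous density $p_{t,s}(x,y)$ for $t<s$, and (HK) holds for every $T$.

(b) If $\theta\in[\alpha,2)$ and $\int_0^1\omega_{\rm all}(r)\,r^{\alpha-\theta-1}dr<\infty$, then for $0<s-t\le T$ and $k\in\mathcal K$,
$$|L^k_xp_{t,s}|\le C_T(s-t)^{-1}p_{t,s},\qquad |(-\Delta_x)^{\theta/2}p_{t,s}|\le C_T(s-t)^{-\theta/\alpha}p_{t,s}.$$
If $\theta\ge1$, also $|\nabla_x\log p_{t,s}|\le C_T(s-t)^{-1/\alpha}$. For $t<t'<s$,
$$p_{t,s}(x,y)=p_{t',s}(x,y)+\int_t^{t'}L_rp_{r,s}(\cdot,y)(x)\,dr.\tag{1.4}$$
Singular integrals of order one are understood as principal values.

**Theorem 3 (square-Dini).** If $\kappa$ has a modulus with $\int_0^1\omega(r)^2dr/r<\infty$, then for every heat kernel of $\kappa$ and all $t<s$ and $x$, the measure $P_{t,s}(x,\cdot)$ has a density in $L^2$.

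**Theorem 4 (sharpness).** Let $\omega$ be a modulus. The coefficients below have modulus $\omega$, are independent of $t$, and are even in $z$.

(a) If $\int_0^1\omega(r)\,dr/r=\infty$, there are coefficients $\kappa_\pm$ such that, for every $T>0$, every heat kernel of $\kappa_+$ violates the lower bound in (HK) and every heat kernel of $\kappa_-$ violates the upper bound.

(b) If $\int_0^1\omega(r)^2dr/r=\infty$, there is a coefficient with a heat kernel for which $P_{t,s}(x,\cdot)$ is singular for all $t<s$ and all $x$.

So on the scale $(\log\frac1r)^{-a}$, the exact range for (HK) is $a>1$, and the exact range for absolute continuity is $a>1/2$. Estimate (1.2) holds regardless, and Theorem 4(b) shows that it has to be stated for measures.

**Scope.** Theorem 2(a) covers (1.1) for all $\beta>0$ and $\beta'\ge0$. Part (b) extends the case $\beta'=0$. Orders $0<\theta<\alpha$ must be excluded, since for $\kappa\equiv1$ the function $(-\Delta)^{\theta/2}p$ decays only like $|x-y|^{-d-\theta}$.

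For a merely Borel $\kappa$, Theorem 1 applies to any heat kernel it has. It also applies to the subsequential limits of the heat kernels of its mollifications, which exist by Section 4. I do not claim that these limits are heat kernels of $\kappa$, nor uniqueness beyond Theorem 2.

## 2. Preliminaries

Call $\kappa$ *regular* if it is Lipschitz in $x$, uniformly in $(t,z)$. We use two known results.

**(K1)** ([3, §2], [4, §2].) Let $\bar\kappa(t,z)$ be a coefficient independent of $x$. Then
$$\exp\int_t^s\!\!\int\big(e^{i\xi\cdot z}-1-i\xi\cdot z^{(\alpha)}\big)\bar\kappa(r,z)\,\nu(dz)\,dr$$
has modulus at most $e^{-c(s-t)|\xi|^\alpha}$ and is the characteristic function of a smooth density $\bar p_{t,s}$. This density satisfies $\bar p_{t,s}\asymp\varrho_{s-t}$ and $|\nabla^j\bar p_{t,s}|\le C_j(s-t)^{-j/\alpha}\varrho_{s-t}$, with constants independent of $\bar\kappa$.

**(K2)** (Main theorems of [3, 4].) A regular $\kappa$ has a heat kernel with a jointly continuous density satisfying (HK), and
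$$P_{t,s}f=f+\int_t^sL_rP_{r,s}f\,dr,\qquad f\in C_b^2.$$
For $s-t$ in a compact subset of $(0,\infty)$, the quantity $\int|\delta_zp_{t,s}(\cdot,y)(x)|\,\nu(dz)$, and $|\nabla_xp_{t,s}(x,y)|$ if $\alpha\ge1$, are at most $C_\kappa\varrho_1(x-y)$. For even $\kappa$, [4] uses symmetric differences, which serve equally well below.

The constants in (K2) depend on the Lipschitz constant. We use them only qualitatively.

**Elementary estimates.** Put $b=\varrho_1$. Then
$$b(x+z)\le C(1+|z|)^nb(x),\qquad b*b\le Cb,\qquad |x-x'|^{-n}\ge b(x)b(x').\tag{2.1}$$

Let $\delta_z^\ell=\delta_z$ if $\alpha\ne1$. If $\alpha=1$, define $\delta^\ell_z$ by moving the cut-off to $|z|\le\ell$. By cancellation, $\delta_z^\ell$ may replace $\delta_z$ in $L^k$. In particular, admissibility is preserved by translations and by the scaling $(t,x)\mapsto(\lambda^\alpha t,\lambda x)$.

Let $e(r)$ be $r\wedge1$, $r^2\wedge1$ or $r^2\wedge r$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Suppose that $w(x+z)\le Cw(x)$ for $|z|\le\ell$, and that $|\nabla^jf|\le A\ell^{-j}w$ for $j=0,1,2$. Taylor's formula gives
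$$|\delta_z^\ell f(x)|\le CA\big[e(|z|/\ell)\,w(x)+1_{|z|>\ell}\,w(x+z)\big].\tag{2.2}$$
For $w=1$, and by (2.1) also for $w=b$ when $\ell\le1$,
$$\int\big[e(|z|/\ell)\,w(x)+1_{|z|>\ell}\,w(x+z)\big]\nu(dz)\le C\ell^{-\alpha}w(x).\tag{2.3}$$
Hence $|L^kb|\le C_0b$, with $C_0$ universal. Applying admissibility to a cut-off function gives
$$P_{t,s}(x,B_\rho(x)^c)\le C(s-t)\rho^{-\alpha}.\tag{2.4}$$

Let $\phi_r=\phi_{t_1}+\int_{t_1}^r\dot\phi_\sigma\,d\sigma$, where $\phi_{t_1}$ and $\dot\phi_\sigma$ are bounded in $C_b^\infty$. By Fubini's theorem, every forward solution satisfies
$$m_{t_2}(\phi_{t_2})-m_{t_1}(\phi_{t_1})=\int_{t_1}^{t_2}m_r(\dot\phi_r+L_r\phi_r)\,dr.\tag{2.5}$$

**Littlewood–Paley notation.** Fix a real radial Schwartz function $\psi_0$ with $\hat\psi_0=1$ on $B_1$ and $\operatorname{supp}\hat\psi_0\subset B_2$. For $j\ge1$ let $\hat\psi_j(\xi)=\hat\psi_0(2^{-j}\xi)-\hat\psi_0(2^{1-j}\xi)$. Put $\Delta_jf=\psi_j*f$.

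Fix also an even Schwartz function $\zeta\ge0$ with $\zeta(0)>0$ and $\operatorname{supp}\hat\zeta\subset B_{1/4}$, and put $\zeta_j=2^{jd}\zeta(2^j\cdot)$.

## 3. Proof of the two-sided estimate (1.2)

We trap a solution between two barriers whose amplitudes are driven by the solution's own unknown mass. The lower barrier adapts an ODE device of Silvestre [16]. The upper barrier is in the spirit of the nonlinear maximum principle of Constantin and Vicol [5].

By scaling we take $[t,s]=[0,1]$. Constants in Sections 3 and 4 are universal unless indicated.

**Lemma 5.** Let $f\in C_b$ and $u(\tau,x)=P_{1-\tau,1}f(x)$. Let $\phi(\tau,\cdot)\in C_b^\infty$, with $\tau\mapsto\phi(\tau,\cdot)$ of class $C^1$ into $C_b$. Suppose $u\le\phi$ on $[0,\tau_0]\times\mathbb R^d$, with equality at $(\tau_0,x_0)$, where $\tau_0>0$. Then at that point, for every $\rho>0$,
$$\partial_\tau\phi\le\sup_{k\in\mathcal K}\Big\{L^k\phi+\int_{|z|>\rho}(u-\phi)(\tau_0,x_0+z)\,k(z)\,\nu(dz)\Big\}.$$
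If instead $u\ge\phi$, the reverse inequality holds with $\inf$ in place of $\sup$.

*Proof.* Take $0\le g\in C_c^\infty$ with $g<(\phi-u)(\tau_0,\cdot)$ on $\operatorname{supp}g$. Then $g$ vanishes near $x_0$. For small $h>0$, uniformly in space,
$$u(\tau_0-h)\le\phi(\tau_0-h)-g=\phi(\tau_0)-g-h\,\partial_\tau\phi(\tau_0)+o(h).$$
Apply $P_{1-\tau_0,1-\tau_0+h}$ at $x_0$. The left side becomes $u(\tau_0,x_0)=(\phi(\tau_0)-g)(x_0)$. The function $\mathcal M^+(\phi(\tau_0)-g)$ is bounded and Lipschitz. So admissibility gives, as $h\downarrow0$,
$$\partial_\tau\phi\le\mathcal M^+(\phi-g)=\sup_k\Big\{L^k\phi-\int g(x_0+z)\,k\,d\nu\Big\}.$$
Discard the part $|z|\le\rho$ of the last integral and let $g\to(\phi-u)(\tau_0,\cdot)$ pointwise. The remaining integral converges uniformly in $k$. For the second assertion, change signs. ∎

For $0<\varepsilon\le1$ put
$$f_\varepsilon(x)=(\varepsilon^2+|x|^2)^{-n/2},\qquad u(\tau)=P_{1-\tau,1}f_\varepsilon,$$
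$$I(\tau)=\int u(\tau,x)\,dx,\qquad\Phi(\tau)=1+\int_0^\tau I .$$
By scaling, $|\mathcal M^\pm f_\varepsilon|\le C_0\varepsilon^{-\alpha}f_\varepsilon$. So $F(r)=P_{t,r}f_\varepsilon(x)$ satisfies $|F(r')-F(r)|\le C_0\varepsilon^{-\alpha}\int_r^{r'}F$, and therefore
$$e^{-C_0\tau/\varepsilon^\alpha}f_\varepsilon\le u(\tau)\le e^{C_0\tau/\varepsilon^\alpha}f_\varepsilon.\tag{3.1}$$
Thus $I$ is finite and continuous, and $\int_0^{\varepsilon^\alpha}I\ge e^{-C_0}\int b$. It follows that
$$\int_0^1I\ge c_0\Phi(1).\tag{3.2}$$

**Upper barrier.** Let $R(\tau,x)=\big((\tau+\varepsilon^\alpha)^{2/\alpha}+|x|^2\big)^{1/2}$. We claim that, for a universal $A\ge1$,
$$u\le\phi:=A\,\Phi(\tau)\,R^{-n}\quad\text{on }[0,1]\times\mathbb R^d.\tag{3.3}$$

This holds at $\tau=0$. If it fails later, then by (3.1) there are $\eta>0$ and a first time $\tau_0>0$ at which $u$ touches $\phi+\eta$, at some point $x_0$. Apply Lemma 5 to $\phi+\eta$ with $\rho=\vartheta R(\tau_0,x_0)$, where $\vartheta\le1/2$ is chosen below. The expression in braces equals
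$$\int_{|z|\le\rho}\delta_z^\rho\phi(x_0)\,k\,d\nu+\int_{|z|>\rho}\big(u(x_0+z)-\phi(x_0)-\eta-1_{\alpha>1}z\cdot\nabla\phi(x_0)\big)k\,d\nu .$$

On $B_\rho(x_0)$ we have $|\nabla^j\phi|\le C(R^{-j}\phi)(\tau_0,x_0)$ for $j=1,2$. So the first integral and the gradient term contribute at most $C\vartheta\rho^{-\alpha}\phi$. The term $-\phi(x_0)$ contributes at most $-c\rho^{-\alpha}\phi$. The term $u(x_0+z)$ contributes at most $\Lambda\rho^{-n}I$. Hence, at $(\tau_0,x_0)$,
$$\partial_\tau\phi\le(C\vartheta-c)\rho^{-\alpha}\phi+\Lambda\vartheta^{-n}IR^{-n}.$$
On the other hand, $(\tau+\varepsilon^\alpha)^{2/\alpha-1}\le R^{2-\alpha}$, so
$$\partial_\tau\phi\ge AIR^{-n}-\tfrac n\alpha R^{-\alpha}\phi=AIR^{-n}-\tfrac n\alpha\vartheta^\alpha\rho^{-\alpha}\phi .$$
Choose $\vartheta$ with $C\vartheta+\frac n\alpha\vartheta^\alpha<c$, and then $A=\Lambda\vartheta^{-n}$. The two inequalities contradict each other, which proves (3.3).

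**Lower barrier.** Let $V(\tau)=\int u(\tau)\,b\,dx>0$ and $C_1=C_0+\int b^2$. Define $a$ by
$$a'=-C_1a+\frac{V}{2\Lambda},\qquad a(0)=0.$$
We claim that $u\ge a(\tau)b$. Otherwise $u$ touches $ab-\eta$ from above, for some $\eta>0$, at a first time $\tau_0>0$ and a point $x_0$. Use Lemma 5 and the last inequality in (2.1), and let $\rho\downarrow0$:
$$a'b(x_0)\ge-C_0a\,b(x_0)+\Lambda^{-1}b(x_0)\int(u-ab+\eta)\,b\,dx\ge b(x_0)\big(-C_1a+\Lambda^{-1}V\big).$$
This contradicts the equation for $a$. Hence $u(1,x)\ge c\,b(x)\int_0^1V$.

By (3.3), $\int_{|x|>K}u(\tau)\,dx\le CK^{-\alpha}\Phi(1)$. Together with (3.2) this gives
$$\int_0^1V\ge(1+K^2)^{-n/2}(c_0-CK^{-\alpha})\Phi(1).$$
Fix a large universal $K$. We obtain
$$c\,\Phi(1)\,b\le P_{0,1}f_\varepsilon\le A\,\Phi(1)\,b .$$

**Conclusion.** By translation invariance of admissibility, for all $x,x',y$ and $\varepsilon\le1$,
$$b(x'-y)\,P_{0,1}[f_\varepsilon(\cdot-y)](x)\le C\,b(x-y)\,P_{0,1}[f_\varepsilon(\cdot-y)](x').$$
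Integrate against $g(y)\,dy/\|f_\varepsilon\|_1$, where $0\le g\in C_c$, and let $\varepsilon\downarrow0$. Since $f_\varepsilon/\|f_\varepsilon\|_1$ is an approximate identity,
$$b(x'-y)\,P_{0,1}(x,dy)\le C\,b(x-y)\,P_{0,1}(x',dy).$$
Integration in $x'$ gives the upper bound in (1.2). Integration in $x$ gives the lower bound and the local finiteness of $\mu_{0,1}$. ∎

We record a consequence:
$$P_{t,s}(x,\cdot)\le C\big(1+(s-t)^{-1/\alpha}|x-x'|\big)^nP_{t,s}(x',\cdot).\tag{3.4}$$

## 4. End of the proof of Theorem 1

**Hölder continuity.** Let $|x-x'|\le2r$ and $\Pi=P_{t,t+r^\alpha}$. By (3.4),
$$\Pi(x,\cdot)=c\,\Pi(x',\cdot)+(1-c)Q$$
for a universal $c\in(0,1/2]$ and a probability measure $Q\le2\Pi(x,\cdot)$. Let $Y,Y'$ have laws $Q$ and $\Pi(x',\cdot)$, and put $Z=2\vee(|Y-Y'|/r)$.

By (2.4), $\mathbb EZ^{\alpha/2}\le C$. By Jensen's inequality there is a universal $\gamma\in(0,\alpha/2)$ with $(1-c)\mathbb EZ^\gamma\le1$. Therefore, if $|v(y)-v(y')|\le(2r\vee|y-y'|)^\gamma$ for all $y,y'$, then
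$$|\Pi v(x)-\Pi v(x')|\le r^\gamma.\tag{4.1}$$

Let $0\le f\le1$. We show by induction on $j$ that
$$|P_{t,s}f(x)-P_{t,s}f(x')|\le(2^{-j}\vee|x-x'|)^\gamma\quad\text{whenever }s-t\ge\sum_{i=1}^j2^{-i\alpha}.$$
The case $j=0$ is trivial. In the inductive step, use (4.1) with $r=2^{-j}$ if $|x-x'|\le2r$, and the case $j-1$ otherwise. Letting $j\to\infty$ and rescaling gives (1.3).

**Compactness.** Let $f\in C_c^\infty$. The functions $P_{t,s}f(x)$, with $P$ admissible, are equicontinuous in each variable, uniformly in the others:

- in $s$, because $\|P_{s,s'}f-f\|_\infty\le C_f(s'-s)$;
- in $x$, by the same bound when $s-t$ is small and by (1.3) otherwise;
- in $t$, by $P_{t',s}=P_{t',t}P_{t,s}$, (2.4) and equicontinuity in $x$.

By the Arzelà–Ascoli theorem and the tightness (2.4), every sequence $P^N$ of admissible transition functions has a subsequence along which $P^N_{t,s}f(x)$ converges locally uniformly for every $f\in C_b$. The limit is a transition function. It is admissible because $\mathcal M^\pm f\in C_b$ for $f\in C_b^\infty$.

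**Existence.** Let $\kappa$ be continuous in $x$. Let $\kappa_N$ be regular coefficients converging to $\kappa$ locally uniformly in $x$ for each $(t,z)$, for example its mollifications in $x$. For $f\in C_b^\infty$ and each $r$, dominated convergence shows that $L_rf$ is continuous and that $L_r^Nf\to L_rf$ boundedly and locally uniformly. So any subsequential limit of the heat kernels given by (K2) is a heat kernel of $\kappa$. ∎

## 5. Proof of Theorem 2

For a bounded function $\omega\ge0$ and $\beta>0$, put $\Omega_\beta(\ell)=\sum_{i\ge0}2^{-i\beta}\omega(2^i\ell)$. If $\int_0^1\omega\,dr/r<\infty$, then $\int_0^1\Omega_\beta\,dr/r<\infty$.

**Lemma 6.** If $\operatorname{osc}_rh\le\omega(r)$ for all $r$, and $D>d+\beta$, then
$$\int|h(x)-\langle h\rangle_{y,\ell}|\,\frac{\ell^{-d}\,dx}{(1+|x-y'|/\ell)^{D}}\le C\,(1+|y-y'|/\ell)^\beta\,\Omega_\beta(\ell).$$

*Proof.* Given $v$, let $i$ be the least integer with $2^i\ge1+|y-v|/\ell$. Compare consecutive averages along the chain
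$$B_\ell(v)\subset B_{2\ell}(v)\subset\dots\subset B_{2^i\ell}(v)\subset B_{2^{i+1}\ell}(y)\supset\dots\supset B_\ell(y).$$
This gives
$$\langle|h-\langle h\rangle_{y,\ell}|\rangle_{v,\ell}\le C\sum_{m=0}^{i+1}\omega(2^m\ell)\le C(1+|y-v|/\ell)^\beta\,\Omega_\beta(\ell).$$
Integrate against $\ell^{-d}(1+|v-y'|/\ell)^{-D}dv$. ∎

Mollification does not increase $\operatorname{osc}_r$. We therefore first prove estimates for regular $\kappa$, with constants that do not depend on the Lipschitz constant, except those written $C_\kappa$.

### Step 1. The bound (HK)

Take $\omega=\omega_{\rm loc}$ and fix $(s,y)$. We freeze the coefficient on balls that shrink to this point. For $0<s-r\le1$ let $\ell=(s-r)^{1/\alpha}$ and
$$\bar\kappa(r,z)=\langle\kappa(r,\cdot,z)\rangle_{y,\ell},\qquad g_r(x)=\bar p_{r,s}(y-x),\qquad q_r=(L_r-L^{\bar\kappa(r,\cdot)})g_r .$$
Then $\bar\kappa(r,\cdot)\in\mathcal K$ and $\dot g_r+L_rg_r=q_r$.

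By (K1), (2.2) applies to $g_r$ with $w=\varrho_{s-r}(\cdot-y)$. For $|z|\le1$, integrate in $x$ using Lemma 6 with $D=n$, $\beta=\alpha/2$ and $y'\in\{y,y-z\}$. For $|z|>1$, use only $|\kappa-\bar\kappa|\le\Lambda$. This gives
$$\|q_r\|_1\le C\,\Omega_{\alpha/2}(\ell)\int\Big[e\big(\tfrac{|z|}\ell\big)+1_{|z|>\ell}\big(\tfrac{|z|}\ell\big)^{\alpha/2}\Big]\nu(dz)+C\int_{|z|>1}e\big(\tfrac{|z|}\ell\big)\,\nu(dz),$$
and so
$$\|q_r\|_1\le C\big(\ell^{-\alpha}\Omega_{\alpha/2}(\ell)+1+1_{\alpha>1}\ell^{-1}\big).$$
The right side is integrable in $r$ up to $s$. Hence $\int_{s-h}^s\|q_r\|_1dr\le\eta(h)$, where $\eta(h)\downarrow0$ as $h\downarrow0$ and $\eta$ depends only on $\omega,d,\alpha,\Lambda$.

Apply (2.5) to $g_r$ and let the upper time tend to $s$. Since $p$ is continuous and bounded there,
$$p_{t,s}(x,y)=P_{t,t_1}g_{t_1}(x)+\int_{t_1}^sP_{t,r}q_r(x)\,dr,\qquad t\le t_1<s\le t_1+1.\tag{5.1}$$

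Let $W_{t,s}(y)=\int p_{t,s}(x,y)\,dx$, the density of $\mu_{t,s}$. Take $t_1=t$ in (5.1) and integrate in $x$:
$$|W_{t,s}(y)-1|\le\eta(s-t)\sup_{t<r<s}\|W_{t,r}\|_\infty .$$
The supremum is finite by (K2). Choose $T_0\le1$ with $\eta(T_0)\le1/3$. Then $\frac12\le W_{t,s}\le\frac32$ for $s-t\le T_0$.

The identity $W_{t,s}(y)=\int W_{t,r}(v)\,p_{r,s}(v,y)\,dv$ gives $2^{-i}\le W_{t,s}\le2^i$ for $s-t\le iT_0$. Theorem 1 now yields (HK).

### Step 2. Continuity of the density

On $\{\varepsilon\le s-t\le T\}$ the densities are uniformly bounded. They are equicontinuous in $(t,x)$ by the Chapman–Kolmogorov equation, (1.3) and (2.4).

For the variables $(s,y)$, fix a small $h<\varepsilon/2$ and put $t_1=s-h$. If $|s'-s|<h/2$, then (5.1) gives
$$|p_{t,s}(x,y)-p_{t,s'}(x,y')|\le\|g^{s,y}_{t_1}-g^{s',y'}_{t_1}\|_\infty+C_{\varepsilon,T}\,\eta(2h),$$
where superscripts indicate the freezing point.

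Let $(s',y')\to(s,y)$. For each $r<s$ we have $\bar\kappa^{s',y'}(r,z)-\bar\kappa^{s,y}(r,z)\to0$, uniformly in $z$ and $\kappa$, because these are averages of a function bounded by $\Lambda$ over converging balls. By Fourier inversion in (K1), the first term tends to zero uniformly in $\kappa$. Since $h$ is arbitrary, the densities are equicontinuous.

Consequently, the heat kernel obtained in Section 4 from the mollifications has a continuous density satisfying (HK).

### Step 3. Part (b) for this heat kernel

Take $\omega=\omega_{\rm all}$, and let $\kappa$ again be regular. Translate and rescale by $\lambda=((s-t)/2)^{1/\alpha}$, so that $y=0$ and $[t,s]=[0,2]$. The oscillation bound becomes $\omega(\lambda r)$. Put
$$\epsilon_j=\Omega_2(\lambda2^{-j})+4^{-j}.$$
Since $\operatorname{osc}_r\le2^{d+1}\operatorname{osc}_{r'}$ for $r\le r'\le2r$, dyadic sums of $\omega$ are bounded by the corresponding integrals. As $0\le\theta-\alpha<2$, the hypothesis gives, uniformly for $\lambda\le T^{1/\alpha}$,
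$$\sum_j2^{j(\theta-\alpha)}\epsilon_j\le C,\qquad\lim_{J\to\infty}\sum_{j\ge J}\epsilon_j=0.\tag{5.2}$$

Let $0\le f\in C_c^\infty(B_1)$ with $\int f=1$, and put $u(\tau)=P_{1-\tau,2}f$ for $0\le\tau\le1$. By Step 1, $0\le u\le Cb$.

Let $w=b+\varepsilon$, where $\varepsilon>0$ serves only to make suprema attained. No constant depends on it. Write
$$\|v\|_w=\sup|v|/w,\qquad u_j=\Delta_ju,\qquad U_j(\tau)=\|u_j(\tau)\|_w,\qquad S=\sum_j2^{j\alpha}U_j .$$
By (2.1) and convolution with Schwartz kernels, $U_j\le C$ and $\|\nabla^iu_j\|_w\le C2^{ij}U_j$ for $i\le2$.

Given $(j,\tau,x)$, let $k(z)=\langle\kappa(1-\tau,\cdot,z)\rangle_{x,2^{-j}}$. By (K2),
$$\partial_\tau u_j(x)=L^ku_j(x)+E_j(x),\qquad E_j(x)=\int\psi_j(x-x')\,(L_{1-\tau}-L^k)u(x')\,dx'.\tag{5.3}$$
For almost every $\tau$ this holds for all $x$ simultaneously, because $\Delta_jL_{1-\tau}u$ is Lipschitz in $x$ uniformly in $\tau$.

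*The error term.* We have
$$\|E_j\|_w\le C_\kappa2^{-j},\qquad\|E_j\|_w\le C\epsilon_jS.\tag{5.4}$$
The first bound follows from (K2) and the Lipschitz continuity of $\kappa$. For the second, assume $S<\infty$ and expand $u=\sum_iu_i$. By (2.1) and (2.2),
$$|\delta_z^{2^{-i}}u_i(x')|\le CU_i\,(1+|x-x'|)^n\big[e(2^i|z|)w(x)+1_{|z|>2^{-i}}w(x+z)\big].$$
By Lemma 6,
$$\int|\psi_j(x-x')|(1+|x-x'|)^n\,|\kappa(1-\tau,x',z)-k(z)|\,dx'\le C\epsilon_j.$$
Now integrate in $z$ using (2.3), and sum over $i$.

*The main term.* We use a frequency-localized maximum principle (compare [17]). The function $U_j$ is Lipschitz in $\tau$. Fix $j\ge1$ and a time at which $U_j'$ exists and (5.3) holds. After a change of sign, there is $x_0$ at which $v=U_jw-u_j\ge0$ vanishes. Then $U_j'\,w(x_0)=\partial_\tau u_j(x_0)$ and $\nabla v(x_0)=0$.

We have $|z|^{-n}\ge c2^{j\alpha}\zeta_j(z)$, $\zeta_j*u_j=0$ and $\zeta_j*w\ge cw$. Therefore
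$$L^ku_j(x_0)=U_jL^kw(x_0)-\int v(x_0+z)\,k\,d\nu\le(C_0-c2^{j\alpha})\,U_j\,w(x_0).$$
So there are universal $J_0,c_1$ such that, for $j\ge J_0$,
$$U_j'\le-2c_12^{j\alpha}U_j+\|E_j\|_w\quad\text{a.e.}$$

Let $M=1+2/\alpha$. Treating $\tau\ge M2^{-j\alpha}/c_1$ and smaller $\tau$ separately gives
$$M\tau^{M-1}U_j\le c_12^{j\alpha}\tau^MU_j+C4^{-j}.$$
Integrating the resulting inequality for $\tau^MU_j$, we find
$$2^{j\alpha}\sup_\tau\tau^MU_j\le C4^{-j}+C\sup_\tau\tau^M\|E_j\|_w,\qquad j\ge J_0.\tag{5.5}$$

The first bound in (5.4) now shows that $S^*=\sup_\tau\tau^MS$ is finite. The second gives, for $J\ge J_0$,
$$S^*\le C2^{J\alpha}+C(1+S^*)\sum_{j\ge J}\epsilon_j.$$
By (5.2) we can absorb the last term, so $S^*\le C$. Returning to (5.5) at $\tau=1$ and letting $\varepsilon\downarrow0$, we get
$$|\Delta_jP_{0,2}f|\le C2^{-j\alpha}\epsilon_j\,b\qquad(j\ge0).\tag{5.6}$$
For $j<J_0$ this is trivial.

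*Passing to the limit.* Let $f$ tend to the Dirac mass and remove the mollification. Then (5.6) holds for $p=p_{0,2}(\cdot,0)$. By (2.2) and (2.3),
$$|L^k\Delta_jp|\le C\epsilon_jb,\qquad|(-\Delta)^{\theta/2}\Delta_jp|\le C2^{j(\theta-\alpha)}\epsilon_jb.$$
The second bound uses (2.2) and (2.3) for the order $\theta$ with the same $b$, which is legitimate because $\theta\ge\alpha$. Also $|\nabla\Delta_jp|\le C2^{j(1-\alpha)}\epsilon_jb$.

The same bounds hold for the integrals truncated to $|z|>\rho$, so principal values may be summed termwise. Sum using (5.2), scale back and use (HK). This proves the estimates in (b).

Finally, in the backward equation of (K2), expand $L_rP_{r,s}f$ in this series. The terms have a summable bound independent of both approximations, and each term converges. Dominated convergence gives (1.4).

### Step 4. Uniqueness

Under the hypothesis of (a), put $\kappa'=\kappa1_{|z|\le1}+1_{|z|>1}$. This coefficient satisfies the hypothesis of (b) with $\theta=\alpha$. Let $L'_r$ be its operator and $P'$ the heat kernel just constructed. The difference $H_r=L_r-L'_r$ satisfies
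$$\|H_rv\|_\infty\le C\|v\|_\infty+C1_{\alpha>1}\|\nabla v\|_\infty.$$

Let $f\in C_b^\infty$ and $u_r=P'_{r,s}f$. By Step 3, for $r\le s'<s$ the functions $u_r$ are bounded in the Besov norm $\sum_j2^{j\alpha}\|\Delta_j\cdot\|_\infty$, and $\dot u_r=-L_r'u_r$. Mollifications converge in this norm, and $L_r,L'_r$ map this space boundedly into $C_b$.

So if $u^\varepsilon$ is a spatial mollification of $u$, then $\dot u^\varepsilon_r+L_ru^\varepsilon_r\to H_ru_r$ boundedly and pointwise. Apply (2.5) to any forward solution of $\kappa$. Let $\varepsilon\downarrow0$ and then $s'\uparrow s$:
$$m_s(f)=m_t(P'_{t,s}f)+\int_t^sm_r(H_rP'_{r,s}f)\,dr .$$
Here $\|H_rP'_{r,s}f\|_\infty\le C(s-r)^{-a}\|f\|_\infty$, with $a=1/\alpha$ if $\alpha>1$ and $a=0$ otherwise.

The total variation distance $D(s)$ between two forward solutions with the same initial value is therefore bounded and satisfies $D(s)\le C\int_t^s(s-r)^{-a}D(r)\,dr$. Since $a<1$, it vanishes. ∎

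## 6. Proof of Theorem 3

The square-Dini threshold is the one found in [8] for the $L_p$ theory. The argument here uses positivity to work directly with measures.

Let $m_r=\int_{B_1(x)}P_{t,r}(x',\cdot)\,dx'$. This is a forward solution with $m_t\in L^2$. By (3.4) it suffices to show that $m_s\in L^2$. Put
$$a_j=\sup_{t\le r\le s}\|\Delta_jm_r\|_2<\infty,\qquad A_j^2=\sum_{i\le j}a_i^2 .$$
Fix $j\ge1$ and let $v=\Delta_jm_r$. Testing the forward equation with translates of $\psi_j$ gives, for almost every $r$,
$$\tfrac12\tfrac d{dr}\|v\|_2^2=m_r(L_r\Delta_jv)=\int vL_rv\,dx+m_r\big([L_r,\Delta_j]v\big).\tag{6.1}$$

Let $\mathcal Dv=\int|\delta_z^{2^{-j}}v|\,\nu(dz)$. The Minkowski and Bernstein inequalities give
$$\|\mathcal Dv\|_2\le C2^{j\alpha}\|v\|_2,\qquad\|\mathcal D(v^2)\|_1\le C2^{j\alpha}\|v\|_2^2.$$

**The first term.** We have
$$2vL_rv=L_r(v^2)-\int(v(\cdot+z)-v)^2\kappa\,\nu(dz).$$
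By Plancherel's theorem, the integral in $x$ of the subtracted term is at least $c2^{j\alpha}\|v\|_2^2$.

In $\int L_r(v^2)\,dx$, replace $\kappa$ by its mollification $\kappa_\varepsilon$ at scale $\varepsilon$. This costs at most $C\omega(\varepsilon)2^{j\alpha}\|v\|_2^2$. What remains equals
$$\int v(x)^2\int\delta_{-z}[\kappa_\varepsilon(r,\cdot,z)](x)\,\nu(dz)\,dx\le C_\varepsilon\|v\|_2^2 .$$
Choose $\varepsilon$ small and then $J$ large. For $j\ge J$ we get $\int vL_rv\,dx\le-c2^{j\alpha}\|v\|_2^2$.

**The commutator.** Let $Z=\zeta*b$ and $Z_j=2^{jd}Z(2^j\cdot)$. Then $Z\ge cb$, and $Z_j$ has spectrum in $B_{2^{j-2}}$. By concavity of $\omega$,
$$|\psi_j(x)|\,\omega(|x|)\le C\omega(2^{-j})Z_j(x).$$
Hence $|[L_r,\Delta_j]v|\le C\omega(2^{-j})\,Z_j*\mathcal Dv$. Since $m_r\ge0$ and $Z_j*m_r=Z_j*\sum_{i<j}\Delta_im_r$,
$$\big|m_r([L_r,\Delta_j]v)\big|\le C\omega(2^{-j})\|Z_j*m_r\|_2\|\mathcal Dv\|_2\le C2^{j\alpha}\omega(2^{-j})A_{j-1}\|v\|_2 .$$

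So the right side of (6.1) is negative whenever $\|v\|_2>C\omega(2^{-j})A_{j-1}$, for a suitable $C$. Thus $a_j\le\|\Delta_jm_t\|_2+C\omega(2^{-j})A_{j-1}$, and
$$A_j^2\le\big(1+C\omega(2^{-j})^2\big)A_{j-1}^2+2\|\Delta_jm_t\|_2^2\qquad(j\ge J).$$
Both $\sum_j\omega(2^{-j})^2$ and $\sum_j\|\Delta_jm_t\|_2^2$ converge. Hence $A_j$ is bounded and $m_s\in L^2$. ∎

## 7. Proof of Theorem 4

Let $\mathcal A$ denote $L^k$ for $k\equiv1$, a positive multiple of $-(-\Delta)^{\alpha/2}$. Concavity and monotonicity give
$$\omega(\ell)\min(1,r/\ell)\le\omega(r).\tag{7.1}$$

### Part (a)

Replacing $\omega$ by $\min(\omega,1-\Lambda^{-1})$, define
$$h(x,z)=\omega(|z|)\Big(\frac12-\frac{|x|}{|z|}\Big)_+,\qquad h(x,0)=0,\qquad\kappa_\pm=1\pm h .$$
These are even coefficients, and they have modulus $\omega$ by (7.1). Only jumps that lead away from the origin are modified, since $h(x,z)>0$ implies $|x+z|>|x|$.

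Let $g_\tau\asymp\varrho_\tau$ be the heat kernel of $\mathcal A$, which is radially decreasing. The operators $L_\pm$ of $\kappa_\pm$ satisfy $(L_\pm-\mathcal A)g_\tau=\mp q_\tau$, where
$$q_\tau(y)=\int\big(g_\tau(y)-g_\tau(y+z)\big)h(y,z)\,\nu(dz)\ge0 .$$

Put $\ell=\tau^{1/\alpha}$. Given $K\ge1$, there is $K'\ge4K$ such that $g_\tau(y+z)\le g_\tau(y)/2$ whenever $|y|\le K\ell$ and $|z|\ge K'\ell$. For such $y,z$ we also have $h(y,z)\ge\omega(\ell)/4$. Hence
$$q_\tau\ge c_K\,\tau^{-1}\omega(\tau^{1/\alpha})\,g_\tau1_{B_{K\ell}}.\tag{7.2}$$

Let $P$ be any heat kernel of $\kappa_\pm$. Fix $x$ and $0<s\le T$, and put $m_r=P_{0,r}(x,\cdot)$. By (2.5),
$$G(\tau):=m_{s-\tau}(g_\tau)=g_s(x)\mp\int_\tau^sm_{s-\sigma}(q_\sigma)\,d\sigma .$$

Suppose the lower bound in (HK) holds for $\kappa_+$. Then (7.2) gives $m_{s-\sigma}(q_\sigma)\ge c\,\omega(\sigma^{1/\alpha})/\sigma$ for small $\sigma$. So $G(\tau)\to-\infty$ as $\tau\downarrow0$, contradicting $G\ge0$.

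Suppose the upper bound holds for $\kappa_-$. For $\tau\le s/2$ we then have
$$g_s(x)\le G(\tau)\le C,\qquad m_{s-\tau}(g_\tau1_{B_{K\ell}^c})\le CK^{-\alpha}.$$
For large $K$ it follows that $m_{s-\tau}(g_\tau1_{B_{K\ell}})\ge g_s(x)/2$. By (7.2), $G(\tau)\to+\infty$, again a contradiction. ∎

### Part (b)

We make a Riesz product exactly invariant. Products of oscillating factors appear as approximate adjoint solutions in [12], and a multiscale coefficient is used for the $L_p$ counterexample in [8].

Let $\lambda_j=5^j$ and $a_j=\varepsilon\,\omega(1/\lambda_j)$, with $\varepsilon$ so small that $a_j\le1/2$. Then $\sum a_j^2=\infty$. Put $R_0=1$ and
$$R_N(x)=\prod_{j=1}^N(1+a_j\cos\lambda_jx_1).$$
Zygmund's theorem [18, Ch. V, §7] states that a Riesz product with $\lambda_{j+1}/\lambda_j>3$ and $\sum a_j^2=\infty$ converges weakly to a singular measure on the circle. So $R_N\,dx$ converges vaguely to a singular measure $R_\infty$ on $\mathbb R^d$.

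**The coefficient.** The frequencies of $D_j=R_j-R_{j-1}$ have modulus in $[\frac34\lambda_j,\frac54\lambda_j]$. Choose a real radial Schwartz function $\varphi$ with $\hat\varphi=1$ on $\{\frac34\le|\xi|\le\frac54\}$ and $\operatorname{supp}\hat\varphi\subset\{\frac12\le|\xi|\le2\}$. Let $\varphi_j=\lambda_j^d\varphi(\lambda_j\cdot)$, and define
$$F_j=-\lambda_j^{-\alpha}\mathcal AD_j,\qquad\beta_j=F_j/R_j,$$
$$\kappa_N(x,z)=1+\sum_{j=1}^N\beta_j(x)\,|\lambda_jz|^n\varphi(\lambda_jz).$$

Since $a_i\le1/2$,
$$|\log R_j(x)-\log R_j(x')|\le2\sum_{i\le j}\min(1,\lambda_i|x-x'|).$$
So $|\nabla R_j|\le C\lambda_jR_j$ and $R_j(x')\le C(1+\lambda_j|x-x'|)^CR_j(x)$.

Also $|D_j|\le2a_jR_j$, and $F_j$ is the convolution of $D_j$ with $\lambda_j^d\Theta(\lambda_j\cdot)$, where $\Theta=-\mathcal A\varphi$ is a Schwartz function. Hence $|F_j|\le Ca_jR_j$ and $|\nabla F_j|\le Ca_j\lambda_jR_j$, which gives
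$$|\beta_j|\le Ca_j,\qquad|\nabla\beta_j|\le Ca_j\lambda_j.$$
By (7.1), $|\beta_j(x)-\beta_j(x')|\le C\varepsilon\,\omega(|x-x'|)$.

The sum $\sum_j|\lambda_jz|^n|\varphi(\lambda_jz)|$ is bounded in $z$, and $a_j\to0$. So for small $\varepsilon$ the $\kappa_N$ are regular even coefficients, and they converge uniformly to a coefficient $\kappa$ with modulus $\omega$.

**Invariance.** Since $\varphi$ is even and has mean zero, the operator of $\kappa_N$ is
$$L_Nf=\mathcal Af+\sum_{j\le N}\lambda_j^\alpha\beta_j\,(\varphi_j*f).$$
Now
$$\beta_jR_N=F_j\prod_{j<i\le N}(1+a_i\cos\lambda_ix_1)$$
equals $F_j$ plus a trigonometric polynomial whose frequencies have modulus at least $\frac34\lambda_{j+1}>2\lambda_j$. Hence $\varphi_j*(\beta_jR_N)=F_j$, and
$$L_N^*R_N=\mathcal AR_N+\sum_{j\le N}\lambda_j^\alpha F_j=0 .$$

Let $P^N$ be the heat kernel of $\kappa_N$ from (K2), and let $f\in C_c^\infty$. The bounds in (K2) justify Fubini's theorem, so $\int R_N\,L_NP^N_{r,s}f\,dx=0$ for $r<s$. By the backward equation, $\int R_N\,P^N_{r,s}f\,dx$ is constant in $r<s$. Letting $r\uparrow s$, with $|P^N_{r,s}f|\le C_{f,N}\,b$, shows that the constant is $\int R_Nf\,dx$. Thus $R_N\,dx$ is invariant.

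Every cube $x+[0,2\pi]^d$ has $R_N$-mass $(2\pi)^d$. So (3.4) gives
$$R_N(y)\,dy=\int R_N(x')\,P^N_{t,s}(x',dy)\,dx'\ge c_{s-t}\,P^N_{t,s}(x,dy),$$
where $c_{s-t}>0$ does not depend on $N$ or $x$. By Section 4, a subsequence of $P^N$ converges to a heat kernel $P$ of $\kappa$. In the limit $P_{t,s}(x,\cdot)\le c_{s-t}^{-1}R_\infty$, so $P_{t,s}(x,\cdot)$ is singular. ∎
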